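# A short proof of the global Markov properties of orthogonality graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasen-Hartmann and Schenk proved that $m$-separation in the orthogonality graph of a stationary continuous-time process implies conditional orthogonality. We give a short, self-contained proof. A separation divides the innovations of the ancestral vertices into two orthogonal families, and the two regression residuals lie in their respective spans. The graphical criteria for Granger non-causality and contemporaneous uncorrelation follow in a few lines each. We also show that the uniform coherence bound in the original theorem can be dropped.

## 1. The theorem and earlier work

### Definitions

Let $V$ be finite, and let $Y=(Y_v(t))_{v\in V,\,t\in\mathbb R}$ be centred, weakly stationary and mean-square continuous. For $S\subseteq V$ and $t\in\mathbb R\cup\{\infty\}$ put
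$$H_S(t)=\overline{\operatorname{span}}\{Y_v(u):v\in S,\ u\in\mathbb R,\ u\le t\}\subseteq L^2 .$$
Define $H_S[t,t+1]$ in the same way, with $u\in[t,t+1]$.

Write $P_M$ for the orthogonal projection onto a closed subspace $M$. Conditional orthogonality $K\perp L\mid M$ means $(I-P_M)K\perp(I-P_M)L$. For disjoint $A,B\subseteq S$, *Granger non-causality* and *contemporaneous uncorrelation* are defined by
$$
\begin{aligned}
A\nrightarrow B\mid S&\iff H_B[t,t+1]\perp H_A(t)\mid H_{S\setminus A}(t)\quad\text{for all }t\in\mathbb R,\\
A\nsim B\mid S&\iff H_A[t,t+1]\perp H_B[t,t+1]\mid H_S(t)\quad\text{for all }t\in\mathbb R.
\end{aligned}
$$
The *orthogonality graph* has vertex set $V$. For $a\ne b$, it has an arrow $a\to b$ unless $a\nrightarrow b\mid V$, and a dashed edge between $a$ and $b$ unless $a\nsim b\mid V$.

An edge has a *head* at its endpoint $v$ if it is dashed or is an arrow into $v$. Walks, called paths in [5], may repeat vertices and edges. An interior occurrence of a vertex on a walk is a *collider* if both adjacent edges have a head there, and a *non-collider* otherwise. A walk is *open given $C$* if all its colliders lie in $C$ and all its non-colliders lie outside $C$. We write $A\bowtie B\mid C$ ($m$-separation) if no walk from $A$ to $B$ is open given $C$.

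The hypotheses of [5, Assumptions 1 and 2] are the following.

* **(A1)** $Y$ is purely non-deterministic: $\bigcap_t H_V(t)=\{0\}$.
* **(A2)** $Y$ has a spectral density matrix $f$ that is positive definite almost everywhere.
* **(A3)** There is $\varepsilon\in(0,1)$ such that $f_{ST}f_{TT}^{-1}f_{TS}\le(1-\varepsilon)f_{SS}$ almost everywhere, for all disjoint nonempty $S,T\subseteq V$.

**Theorem 1.** *Assume (A1)–(A3), and let $A,B,C\subseteq V$ be disjoint.*

**(a)** *If $A\bowtie B\mid C$, then $H_A(t)\perp H_B(t)\mid H_C(t)$ for every $t\in\mathbb R\cup\{\infty\}$.*

**(b)** *If no walk $a\cdots\to b$ with $a\in A$, $b\in B$ is open given $B\cup C$, then $A\nrightarrow B\mid A\cup B\cup C$.*

**(c)** *If no dashed edge joins $A$ and $B$, and no walk $a\leftarrow\cdots\to b$ with $a\in A$, $b\in B$ is open given $A\cup B\cup C$, then $A\nsim B\mid A\cup B\cup C$.*

### Earlier work

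The theorem is due to Fasen-Hartmann and Schenk. Part (a) with $t=\infty$ is their main result, the global AMP Markov property [5, Theorem 5.15]. Parts (b) and (c) are their global Markov property [5, Theorem 5.18]. The discrete-time predecessors are due to Eichler [3, 4]. The sequel [6] keeps all three hypotheses.

The only proof I know is the one in [5], which adapts Eichler's. It has five stages:

1. An intersection property for the spaces $H_S(t)$, obtained from a closedness criterion for sums of subspaces, and then the block-recursive Markov property.
2. The conditional tail identity $\bigcap_k\overline{H_S(t-k)+H_{V\setminus S}(t)}=H_{V\setminus S}(t)$.
3. In the case $A\cup B\cup C=V$, an induction with the semi-graphoid rules, deferred to [4]. It gives orthogonality conditional on $H_C(t)$ together with $H_{A\cup B}(t-k)$.
4. Two passages to the limit in the conditioning space, $k\to\infty$ and $t\to\infty$.
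5. A reduction of the general case to that special case, deferred to [3]. It enlarges the separation inside an ancestral subgraph, using results of Koster [9].

For (b) and (c), [5] refers the reader to the arguments of [3, 4].

Related results cover finite linear structural equation systems [9, 14], structural vector autoregressions [11], and systems of stochastic differential equations [1]. They concern other classes of models and do not contain Theorem 1.

### What is new

The main contribution is the proof in Sections 2 and 3. Stage 1 is reproved in Lemmas 1 and 2. Stages 2–5 are replaced by an elementary graph lemma and one orthogonal decomposition, which handles all triples $A,B,C$ and all $t\le\infty$ together.

The proof uses only the definition of a spectral density and basic facts about orthogonal projections. It needs no graphoid calculus, no conditional tail identity, no limits of conditional orthogonality relations and no previously known Markov property.

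The second contribution is a stronger statement, proved separately in Section 4.

**Theorem 2.** *Theorem 1 holds under (A1) and (A2) alone. Neither of these two hypotheses can be omitted.*

Several ingredients are known ideas. Lemmas 1 and 2(i) correspond to Propositions 5.4 and 5.7(a) of [5], and the argument for Lemma 2(i) is essentially theirs. Lemma 3 is a mixed-graph form of the pruning test for $d$-separation [2, Chapter 4]. Dividing noise variables into two uncorrelated groups is familiar from structural equation models. The telescoping argument is Wold's, and the last step of (a) is a form of the perpendicular intersection of subspaces studied by Lindquist and Picci [10]. Everything we use from these ideas is proved below.

## 2. Three lemmas

**Lemma 1.** *For all $S,T\subseteq V$ and $t\in\mathbb R\cup\{\infty\}$,*
$$H_S(t)\cap H_T(t)=H_{S\cap T}(t).$$

*Proof.* Only the inclusion $\subseteq$ needs proof, and we may assume that $S$ and $R=V\setminus S$ are nonempty. A finite sum $x=\sum_jc_jY_{v_j}(u_j)$ satisfies $\|x\|^2=\int pfp^*\,d\lambda$, where the row vector $p(\lambda)=\sum_jc_je^{i\lambda u_j}e_{v_j}^\top$ is its *symbol*. Completing the square in $p_R$ and using (A3) gives
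$$pfp^*\ \ge\ p_S\bigl(f_{SS}-f_{SR}f_{RR}^{-1}f_{RS}\bigr)p_S^*\ \ge\ \varepsilon\,p_Sf_{SS}p_S^* .$$
Hence deleting the terms with $v_j\notin S$ is a well-defined linear map of norm at most $\varepsilon^{-1/2}$. Its continuous extension $D$ fixes $H_S(t)$ pointwise and maps $H_T(t)$ into $H_{S\cap T}(t)$. So every $x\in H_S(t)\cap H_T(t)$ satisfies $x=Dx\in H_{S\cap T}(t)$. ∎

For $s\in\mathbb R$ write
$$P_s=P_{H_V(s)},\qquad Q_s=I-P_s .$$
Let $S^+$ consist of $S$ and all vertices that have an arrow into $S$.

**Lemma 2.** *Let $s\in\mathbb R$ and $S,T\subseteq V$.*

**(i)** $P_sH_S(s+1)\subseteq H_{S^+}(s)$.

**(ii)** *If $S,T$ are disjoint and no dashed edge joins them, then $Q_sH_S(s+1)\perp Q_sH_T(s+1)$.*

*Proof.* It suffices to check both claims on generators $Y_v(u)$. Those with $u\le s$ are fixed by $P_s$ and annihilated by $Q_s$, so we need only consider $s<u\le s+1$. For these, (ii) is the definition of a missing dashed edge.

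For (i), let $y=Y_v(u)$ with $v\in S$, let $a\notin S^+$, and put $M=H_{V\setminus\{a\}}(s)$. The residual $y-P_My$ is orthogonal to $M$. It is also orthogonal to $(I-P_M)H_a(s)$, because there is no arrow $a\to v$. It is therefore orthogonal to $H_V(s)$, which gives $P_sy=P_My\in H_{V\setminus\{a\}}(s)$. Intersect over all $a\notin S^+$ and apply Lemma 1. ∎

**Lemma 3.** *Let $A,B,C$ be disjoint with $A\bowtie B\mid C$. Then there are disjoint sets $U\supseteq A$ and $U'\supseteq B$, joined by no dashed edge, such that*
$$C\subseteq U\cup U',\qquad U^+\subseteq U\cup C,\qquad (U')^+\subseteq U'\cup C .$$

*Proof.* Here "open" means open given $C$, and walks may have length zero. Let $W$ be the set of vertices with a directed path to $A\cup B\cup C$. Then $A\cup B\cup C\subseteq W=W^+$.

Let $U$ be the set of $v\in W$ that can be reached from $A$ by an open walk which

* ends with a head at $v$, if $v\in C$;
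* does not end with a head at $v$, if $v\notin C$.

Put $U'=W\setminus U$. Walks of length zero give $A\subseteq U$, and separation gives $B\subseteq U'$. All the remaining assertions follow once we show that every edge between $U$ and $U'$ is an arrow out of a vertex of $C$.

So let an edge $e$ join $u\in U$ to $v\in W$, and suppose that $e$ is not an arrow out of a vertex of $C$. We show that $v\in U$. Append $e$ to a walk witnessing $u\in U$. The resulting walk $\pi$ is open, since this occurrence of $u$ is a collider exactly when $u\in C$. If $v\in C$, then $e$ has a head at $v$, so $v\in U$.

If $v\notin C$, follow a directed path $\rho$ from $v$ until it first meets $A\cup B\cup C$, say at $w$ (possibly $w=v$). The concatenation $\pi\rho$ is open, so $w\notin B$. If $w\in A$, the reversed path $\rho^{-1}$ witnesses $v\in U$. If $w\in C$, the walk $\pi\rho\rho^{-1}$, on which $w$ is a collider, witnesses $v\in U$. ∎

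## 3. Proof of Theorem 1

### Part (a)

Take $U,U'$ from Lemma 3 and put $W=U\cup U'$, so that $W^+=W$. After shifting the time origin, we may assume $t\in\{0,\infty\}$. Define the two innovation spaces
$$N=\overline{\sum_{s\in\mathbb Z,\ s<t}Q_sH_U(s+1)},\qquad N'=\overline{\sum_{s\in\mathbb Z,\ s<t}Q_sH_{U'}(s+1)}.$$

**Step 1: $N\subseteq H_{U\cup C}(t)$ and $N'\subseteq H_{U'\cup C}(t)$.** This follows from $Q_sx=x-P_sx$, Lemma 2(i) and Lemma 3.

**Step 2: $N\perp N'$.** Terms with the same $s$ are orthogonal by Lemma 2(ii). For integers $s<s'$, the space $Q_sH_V(s+1)$ lies in $H_V(s')$, which is orthogonal to the range of $Q_{s'}$.

**Step 3: $H_W(t)\subseteq N\oplus N'$.** The orthogonal sum $N\oplus N'$ is closed, so it contains $Q_sH_W(s+1)$ for every integer $s<t$. Let $x\in H_W(m)$ for an integer $m\le t$, and put $x_s=P_sx$ for integers $s\le m$. Then $x_m=x$ and $x_s=P_sx_{s+1}$. Since $W^+=W$, repeated use of Lemma 2(i) gives $x_s\in H_W(s)$. Therefore
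$$x-x_k=\sum_{s=k}^{m-1}Q_sx_{s+1}\in N\oplus N'\qquad(k<m).$$
Projections onto decreasing closed subspaces converge strongly to the projection onto their intersection. So (A1) gives $x_k\to0$ as $k\to-\infty$, and $x\in N\oplus N'$. Such $x$ are dense in $H_W(t)$.

**Step 4: the residuals lie in $N$ and $N'$.** Let $x\in H_A(t)$ and $r=x-P_{H_C(t)}x$. Then $r\in H_{U\cup C}(t)\subseteq H_W(t)$, so $r=n+n'$ with $n\in N$ and $n'\in N'$. By Step 1 and Lemma 1,
$$n'=r-n\in H_{U\cup C}(t)\cap H_{U'\cup C}(t)=H_C(t).$$
But $r\perp H_C(t)$, so $\|n'\|^2=\langle r,n'\rangle=0$. Thus $r\in N$. By symmetry, the residual of every element of $H_B(t)$ lies in $N'$. Since $N\perp N'$, this proves (a). ∎

### Part (b)

Put $S=B\cup C$ and $R=B^+\setminus S$. A walk from $A$ to $R$ that is open given $S$, even one of length zero, can be extended by an arrow into $B$ to give a walk excluded by the hypothesis. Hence $A\cap R=\emptyset$ and $A\bowtie R\mid S$.

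Let $t\in\mathbb R$, $x\in H_A(t)$ and $r=x-P_{H_S(t)}x$. By (a), $r$ is orthogonal to $H_{R\cup S}(t)$, which contains $H_{B^+}(t)$. Since $r\in H_V(t)$, Lemma 2(i) gives, for every $y\in H_B(t+1)$,
$$\langle r,\,y-P_{H_S(t)}y\rangle=\langle r,y\rangle=\langle r,P_ty\rangle=0 .$$
This proves (b). ∎

### Part (c)

Put $S=A\cup B\cup C$, $R=A^+\setminus S$ and $R'=B^+\setminus S$. A walk from $R$ to $R'$ that is open given $S$, even one of length zero, extends at both ends to an excluded walk $a\leftarrow\cdots\to b$. Hence $R\cap R'=\emptyset$ and $R\bowtie R'\mid S$.

Let $t\in\mathbb R$ and $E=I-P_{H_S(t)}$. Since $E$ annihilates $H_S(t)$, part (a) gives $EH_{A^+}(t)\perp EH_{B^+}(t)$. Also $E=Q_t+EP_t$, and the two summands have orthogonal ranges. So for $x\in H_A(t+1)$ and $y\in H_B(t+1)$,
$$\langle Ex,Ey\rangle=\langle Q_tx,Q_ty\rangle+\langle EP_tx,EP_ty\rangle .$$
The first term vanishes by Lemma 2(ii). The second vanishes because $P_tx\in H_{A^+}(t)$ and $P_ty\in H_{B^+}(t)$ by Lemma 2(i). ∎

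This completes the proof of Theorem 1.

**Remark.** Stationarity, (A2) and (A3) were used only in Lemma 1. The conclusions of Theorem 1 therefore hold for every square-integrable process that satisfies (A1) and the identity in Lemma 1. The same proof applies in discrete time.

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. By the remark, to remove (A3) it suffices to prove Lemma 1 from (A1) and (A2).

### Removing the coherence bound

Let $\mathcal H^2$ be the Hardy space of the lower half-plane, that is, the space of Fourier transforms $\int_0^\infty e^{-i\lambda u}g(u)\,du$ with $g\in L^2(0,\infty)$. Let $\mathcal N^+$ be the Smirnov class of that half-plane: the quotients of bounded analytic functions with outer denominator. We identify these functions with their boundary values, and use two classical facts.

**(F1) Outer factorisation** ([13, Chapter III], [10, Chapter 5]; see [8] for the determinant characterisation of outer matrix functions). Let an $m$-dimensional centred, stationary, mean-square continuous process be purely non-deterministic, with an almost everywhere positive definite spectral density. Then the density equals $\Gamma\Gamma^*$ almost everywhere, for an $m\times m$ matrix function $\Gamma$ with these properties:

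* its entries lie in $\mathcal H^2$, and $\det\Gamma$ is outer;
* the rows of the matrices $e^{i\lambda u}\Gamma(\lambda)$, $u\le0$, span a dense subspace of $(\mathcal H^2)^m$.

**(F2) The Smirnov class** [12]. The class $\mathcal N^+$ is an algebra containing $\mathcal H^2$ and the reciprocal of every outer function, and $\mathcal N^+\cap L^2(\mathbb R)=\mathcal H^2$.

*Proof of Lemma 1 under (A1) and (A2).* Let $L^2(f)$ be the Hilbert space of row functions $\varphi$ with $\int\varphi f\varphi^*\,d\lambda<\infty$. By (A2), each of its elements is determined almost everywhere as a function. The map from a finite sum to its symbol extends to the usual spectral isometry, which identifies $H_S(\infty)$ with
$$L^2(f_{SS})=\{\varphi\in L^2(f):\varphi_v=0\text{ for }v\notin S\}.$$
This gives the lemma for $t=\infty$.

For finite $t$ we may take $t=0$, by stationarity. Let $S\ne\emptyset$. The subprocess $Y_S$ inherits (A1) and (A2), so (F1) gives $f_{SS}=\Gamma\Gamma^*$. The map $\varphi\mapsto\varphi\Gamma$ is an isometry from $L^2(f_{SS})$ into $L^2(\mathbb R)^S$, and it carries $H_S(0)$ onto $(\mathcal H^2)^S$.

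By Cramer's rule and (F2), the entries of both $\Gamma$ and $\Gamma^{-1}$ lie in $\mathcal N^+$. Hence, for $\varphi\in L^2(f_{SS})$,
$$\varphi\Gamma\in(\mathcal H^2)^S\iff\varphi\Gamma\in(\mathcal N^+)^S\iff\varphi\in(\mathcal N^+)^S .$$
It follows that
$$H_S(0)=\{\varphi\in L^2(f):\ \varphi_v\in\mathcal N^+\text{ for all }v,\ \ \varphi_v=0\text{ for }v\notin S\}.$$
This also holds for $S=\emptyset$, and it gives $H_S(0)\cap H_T(0)=H_{S\cap T}(0)$. ∎

### Examples

Let $X_1,X_2$ be independent stationary Ornstein–Uhlenbeck processes with spectral density $g(\lambda)=(1+\lambda^2)^{-1}$.

*The extension is strict.* Put
$$Y_1=X_1,\qquad Y_2(t)=X_1(t-1)+\int_0^\infty e^{-u}X_2(t-u)\,du .$$
The past of $Y$ lies in the past of $(X_1,X_2)$, so (A1) holds. Also $\det f=g^3>0$, so (A2) holds. But $|f_{12}|^2/(f_{11}f_{22})=1/(1+g)\to1$ as $|\lambda|\to\infty$, so (A3) fails.

*(A1) cannot be omitted.* Take
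$$f(\lambda)=e^{-\lambda^2}\begin{pmatrix}2&1\\1&2\end{pmatrix},$$
which satisfies (A2) and (A3). Each component is the mean-square sum of its Taylor series about any time, so $H_v(t)=H_v(\infty)$ for all $t$. The graph therefore has no edges. Yet $Y_1(0)$ and $Y_2(0)$ are correlated, so (a) fails with $C=\emptyset$.

*(A2) cannot be omitted.* Put $Y_1=Y_2=X_1$ and $Y_3(t)=X_1(t-1)+X_2(t)$. Then $H_V(t)$ is the orthogonal sum of the pasts of $X_1$ and $X_2$, so (A1) holds. Vertex $3$ is isolated:

* No arrow enters it, because each of $Y_1,Y_2$ duplicates the other.
* No arrow leaves it, because for $u\le t$ the residual of $Y_3(u)$ given $H_{\{1,2\}}(t)$ is $X_2(u)$.
* No dashed edge meets it, because for $u\in[t,t+1]$ the innovation $Q_tY_3(u)$ lies in the closed span of $X_2$, while $Q_tY_1(u)=Q_tY_2(u)$ lies in that of $X_1$.

Yet $Y_3(1)$ and $Y_1(0)$ are correlated, so (a) again fails with $C=\emptyset$. This completes the proof of Theorem 2. ∎
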